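\documentclass[preprint,12pt,3p]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fd{\mathfrak{d}}
\def\fe{\mathfrak{e}}
\def\ff{\mathfrak{f}}
\def\fg{\mathfrak{g}}
\def\fm{\mathfrak{m}}
\def\fr{\mathfrak{r}}
\def\fs{\mathfrak{s}}
\def\ft{\mathfrak{t}}
\def\hT{\widehat{T}}
\def\ad{\operatorname{ad}}
\def\Hom{\operatorname{Hom}}
\def\pf{\noindent{\it Proof.} }
\def\epf{\hfill$\square$\medskip}

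\begin{document}

\begin{frontmatter}

\title{Descent of isomorphisms between modular group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite $p$-group. We prove that the algebra $\F_pG$ determines the quotient $G/\gamma_2(G)^p\gamma_{p+1}(G)$. This solves the modular isomorphism problem for groups of class at most $p$ whose commutator subgroup has exponent $p$. For groups of exponent $p$ and class at most $p$ we solve the problem over every field of characteristic $p$, by descending to the prime field. We also give a condition under which the descent works in larger exponent, and an example of an isomorphism to which it does not apply.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{s1}

In \cite{Brauer}, Brauer asked to what extent a finite group can be recovered from its group algebras. For $p$-groups in characteristic $p$ the question takes the following form.

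\begin{problem}[The modular isomorphism problem]\label{MIP}
Let $k$ be a field of characteristic $p$, and let $G$ and $H$ be finite $p$-groups such that $kG\cong kH$ as $k$-algebras. Are $G$ and $H$ isomorphic?
\end{problem}

Garc\'{\i}a-Lucas, Margolis and del R\'{\i}o \cite{GMR} found counterexamples for $p=2$. To our knowledge the problem is open for every odd prime; see \cite{Margolis} for a survey. Write $\gamma_i(G)$ for the lower central series of $G$ and $D_i(G)$ for its dimension subgroups in characteristic $p$. The algebra $\F_pG$ is known to determine $G/\gamma_2(G)$ (Deskins \cite{Deskins}), $G/D_3(G)$ (Passi and Sehgal \cite{PS}), $G/\gamma_2(G)^p\gamma_3(G)$ (Sandling \cite{Sandling}) and, for odd $p$, $G/D_4(G)$ (Hertweck \cite{Hertweck}). Margolis and Stanojkovski \cite{MSt} treated groups with $\gamma_2(G)^p\gamma_4(G)=1$ under further hypotheses. All these quotients have class at most $3$, however large $p$ is.

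The theorems of \cite{PS,Sandling,Hertweck,MSt} also require $k=\F_p$. Over a larger field their methods compare Lie algebras only after an extension of scalars, which can identify the Lie algebras of different groups. The dependence of Problem \ref{MIP} on the field is studied in \cite{GR} and \cite{MSa}. As far as we know, it has not been settled even for groups of class $2$ and exponent $p$.

In this paper we reach class $p$, and in exponent $p$ we remove the restriction on the field. Our starting point is the work of Huang, Li and Zhang \cite{HLZ}, who descend derived equivalences for blocks of ${\rm GL}_n(q)$ from a large field to the prime field. They observe that the operator governing these equivalences has its eigenvalues in the prime field (\cite[Proposition 3.1]{HLZ}). Its eigenspaces, and the objects constructed from them, are therefore defined over that field. We apply this principle to the derivations $g\mapsto\lambda(g)g$ of $kG$, where $\lambda\in\Hom(G,\F_p)$. Their eigenvalues lie in $\F_p$, and their common eigenlines in the group algebra of the Frattini quotient are spanned by the group elements. In exponent $p$ these eigenlines turn out to be essentially intrinsic to $kG$.

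We use the following notation throughout. The letter $p$ denotes a prime, $k$ a field of characteristic $p$, and $G$, $H$ non-trivial finite $p$-groups. We write $\Phi(G)$ for the Frattini subgroup, and put
$$K(G):=\gamma_2(G)^p\gamma_{p+1}(G),\qquad \bar G:=G/K(G).$$
The radical of a group algebra is denoted by $J$. The map $g\mapsto g-1$ identifies $k\otimes_{\F_p}G/\Phi(G)$ with $J/J^2$. We call an algebra isomorphism $\varphi:kG\to kH$ {\it rational} if for each $g\in G$ there is an $h\in H$ with $\varphi(g)\equiv h \bmod J^2$. The inverse of a rational isomorphism is rational, and every isomorphism is rational when $k=\F_p$. Our main theorem reads as follows.

\begin{theorem}\label{main}
Suppose that $kG\cong kH$, and that $k=\F_p$ or $G$ has exponent $p$. Then
$$G/\gamma_2(G)^p\gamma_{p+1}(G)\;\cong\; H/\gamma_2(H)^p\gamma_{p+1}(H).$$
\end{theorem}

For $p=2$ and $k=\F_2$ this is Sandling's theorem. For odd $p$ it contains the four results on quotients quoted above, since $K(G)\leq D_{p+1}(G)$. As $kG$ determines $|G|$, we obtain the following.

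\begin{corollary}\label{cor}
Problem \ref{MIP} has a positive answer in each of the following cases.
\begin{enumerate}[\rm (i)]
\item $k=\F_p$, the class of $G$ is at most $p$, and $\gamma_2(G)^p=1$.
\item $k$ is arbitrary, $G$ has exponent $p$, and the class of $G$ is at most $p$.
\end{enumerate}
\end{corollary}

Case (ii) includes all groups of exponent $3$ (by \cite{LW}) and all metabelian groups of exponent $p$ (by \cite{MW}). Theorem \ref{main} will be deduced from the next statement, in which $G$, $H$ and $k$ are unrestricted.

\begin{theorem}\label{rational}
If there is a rational isomorphism $kG\to kH$, then $\bar G\cong\bar H$.
\end{theorem}

Two remarks describe the proof and the origin of its ingredients.

\begin{remark}
{\rm Theorem \ref{rational} is proved in three steps.

\noindent (i). We encode $\bar G$ by subspaces of a free restricted Lie algebra, truncated above degree $p$.

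\noindent (ii). We lift a rational isomorphism to an automorphism of the truncated free associative algebra over $k$, and show that it respects these data. Such lifts were used for Problem \ref{MIP} by R\"ohl \cite{Rohl}. The ideal of $kG$ that we discard generalises the one defining the small group algebra in \cite{Sandling}.

\noindent (iii). We replace this automorphism by an automorphism of the Lie algebra, defined over $\F_p$. The method of successive approximation is adapted from Campos, Petersen, Robert-Nicoud and Wierstra \cite{CPRW}, who proved that a nilpotent Lie algebra in characteristic $0$ is determined by its enveloping algebra. We show that it works in characteristic $p$ up to and including degree $p$, and that it carries out the descent from $k$ to $\F_p$ at the same time.

Step (iii) occupies Section \ref{s3}. Steps (i) and (ii) occupy Section \ref{s4}.}
\end{remark}

\begin{remark}
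{\rm It then remains to produce a rational isomorphism when $G$ has exponent $p$. This is done in Section \ref{s5} by the eigenvalue argument described above. We use the standard decomposition of the derivations of $kG$ according to conjugacy classes (see e.g. \cite{SW}). Elementary abelian direct factors need separate care; a general reduction for such factors is given in \cite{MSS}.}
\end{remark}

We do not solve Problem \ref{MIP} for all groups of odd order. In particular, our method gives no information on $\gamma_2(G)^p$. Nor do we know whether Corollary \ref{cor} (i) holds over every field. In Section \ref{s6} we prove that it does under a condition on the conjugacy classes of $G$, and Example \ref{example} shows what can happen without that condition.

\section{Preliminaries}\label{s2}

\subsection{The truncated free algebra}

Fix $d\geq1$, and let $\hT:=\F_p\langle\langle v_1,\ldots,v_d\rangle\rangle$ be the algebra of non-commutative power series. For a subspace $X$, we denote by $X_{\geq i}$ the set of elements of $X$ with no terms of degree less than $i$. Let $\fc$ be the closed ideal of $\hT$ generated by the commutators $ab-ba$, and put
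$$T:=\hT/\hT_{\geq p+1}.$$
A subscript $k$ indicates that coefficients are taken in $k$. A linear operator $E$ {\it has degree $\geq n$} if it maps elements of $T_{\geq i}$ into $T_{\geq i+n}$ for all $i$.

Let $\ff$ be the Lie subalgebra of $T$ generated by the $v_i$. Put
$$\fm:=[\ff,\ff]=\ff_{\geq2},\qquad \fg:=\ff\oplus\langle v_1^p,\ldots,v_d^p\rangle,$$
where angle brackets denote linear spans. The $v_i^p$ are annihilated by $T_{\geq1}$ on both sides, so $\fg$ is a graded Lie subalgebra of $T$. We use the truncated series
$$e(a):=\sum_{j=0}^{p-1}\frac{a^j}{j!},\qquad \log(1+a):=\sum_{j=1}^{p-1}(-1)^{j-1}\frac{a^j}{j}.$$
They are mutually inverse whenever $a^p=0$, and in particular for $a\in T_{\geq2}$.

\begin{lemma}\label{explog}
If $\phi$ is an automorphism of $T_k$ such that $\phi-1$ has degree $\geq1$, then $\log\phi$ is a derivation. If $\delta$ is a derivation of $T$ of degree $\geq1$, then $e(\delta)$ is an automorphism.
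\end{lemma}

\pf Let $m$ be the multiplication map on $(T_k)_{\geq1}\otimes (T_k)_{\geq1}$. Put $E:=\phi-1$, $X:=E\otimes1$ and $Y:=1\otimes E$. Then $Em=m(X+Y+XY)$, and $m$ annihilates every monomial of degree at least $p$ in $X$ and $Y$. Modulo such monomials we have $\log((1+X)(1+Y))=\log(1+X)+\log(1+Y)$. This proves the first claim. The second follows in the same way from $\delta m=m(\delta\otimes1+1\otimes\delta)$. \epf

\subsection{Symmetrisation}

Let $S$ be the quotient of $\bigoplus_{j=0}^{p-1}S^j(\fg)$ by its part of degree greater than $p$, the degree being induced from that of $\fg$. Define
$$\sigma:S\to T,\qquad a_1\cdots a_j\mapsto\frac1{j!}\sum_{w\in\mathfrak{S}_j}a_{w(1)}\cdots a_{w(j)}.$$
This map is graded and commutes with the adjoint action of $\fg$. The free associative algebra is the restricted enveloping algebra of the free restricted Lie algebra, and $\fg$ is the part of the latter of degree at most $p$. By the restricted Poincar\'e--Birkhoff--Witt theorem (\cite[Chapter V]{Jacobson}), $\sigma$ is injective, and its image is spanned by the products of fewer than $p$ elements of $\fg$. Hence $T=\sigma(S)\oplus C$ for some subspace $C$ of $T_{\geq p}$.

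Let $\pi:T\to\fg$ be the projection which vanishes on $C$ and on $\sigma(S^j(\fg))$ for $j\neq1$. It is graded. Since $C$ is central in $T$, we have
\begin{equation}\label{equivariant}
\pi([x,a])=[x,\pi(a)]\qquad(x\in\fg,\ a\in T).
\end{equation}
For a subspace $\fs$ of $\fg$ put
$$\fs^\sharp:=\sum_{j=2}^{p-1}\sigma\big(\fs\cdot S^{j-1}(\fg)\big)\subseteq\ker\pi.$$

\begin{lemma}\label{sharp}
If $\fs\subseteq\fg_{\geq2}$ is an ideal of $\fg$, then $T_{\geq1}\fs+[\fg,\fs]=\fs^\sharp+[\fg,\fs]$.
\end{lemma}

\pf As $\fs\subseteq T_{\geq2}$, the space $T_{\geq1}\fs$ is spanned by products of $j$ elements of $\fg$, with $2\leq j\leq p-1$ and with last factor in $\fs$. Consider a product of $j$ elements of $\fg$, one of which lies in $\fs$. Reordering the factors changes it by a sum of products of the same kind with $j-1$ factors, and by an element of $[\fg,\fs]$ if $j=2$. Both inclusions follow by induction on $j$. \epf

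\subsection{The free pro-$p$ group}

Put $x_i:=e(v_i)\in\hT$. Since $x_i\equiv1+v_i \bmod \hT_{\geq2}$, the theorem of Magnus and Lazard shows that the $x_i$ freely generate a pro-$p$ group $P$ whose completed group algebra over $\F_p$ is $\hT$. The Jennings--Lazard formula for dimension subgroups (\cite[Chapters 11 and 12]{DDMS}) gives
$$P\cap(1+\hT_{\geq p+1})=P^{p^2}K(P).$$
Subgroups of $P$ are understood to be closed. Let $\Gamma$ be the image of $P$ in $T^\times$.

\begin{lemma}\label{free}
The kernel of $\gamma_2(P)\to\gamma_2(\Gamma)$ is $K(P)$. For $x\in P$ and $w\in\gamma_2(P)$, the element $x^p$ is central modulo $K(P)$, and $(wx)^p\equiv x^p \bmod K(P)$.
\end{lemma}

\pf The binomial coefficients $\binom{p^2}{j}$ with $2\leq j\leq p$ are divisible by $p$. By the Hall--Petrescu formula, $x\mapsto x^{p^2}$ is therefore an endomorphism of $P/K(P)$, and it is trivial on the commutator subgroup. As $P/\gamma_2(P)$ is torsion-free, it follows that $\gamma_2(P)\cap P^{p^2}K(P)=K(P)$.

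In $T$, the element $x^p=1+(x-1)^p$ is central and depends only on $x$ modulo $T_{\geq2}$. So the remaining claims follow from the first. \epf

\begin{lemma}\label{derived}
The following statements hold in $T$.
\begin{enumerate}[\rm (i)]
\item $x_iax_i^{-1}=e(\ad v_i)(a)$ for all $a\in T$.
\item $e(v_i+u)\in e(\fm)x_i$ for all $u\in\fm$.
\item $\gamma_2(\Gamma)=e(\fm)$.
\end{enumerate}
\end{lemma}

\pf We lift the computation to the analogue of $T$ over $\Z_{(p)}$, and then work over $\Q$. There
$$\exp(v_i+u)=e(v_i+u)\,(1+v_i^p/p!)$$
for every $u$ of degree at least $2$, and the last factor is central. Since $(\ad v_i)^p=0$, we get (i). We also get
$$e(v_i+u)e(v_i)^{-1}=\exp(v_i+u)\exp(-v_i)=\exp(z),$$
where $z$ is a Lie series in $v_i$ and $u$, each term of which involves $u$. A term with $p$ or more letters has degree greater than $p$, so it vanishes. The terms with fewer than $p$ letters have coefficients in $\Z_{(p)}$. Reduction modulo $p$ gives (ii).

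The Lie algebra $\fm$ has class less than $p$, so $e(\fm)$ is a group by the Baker--Campbell--Hausdorff formula. It is normalised by $\Gamma$, by (i). By (i) and (ii), $x_ix_jx_i^{-1}\in e(\fm)x_j$. Hence $\gamma_2(\Gamma)\subseteq e(\fm)$. Conversely, an iterated Lie bracket of the $v_i$ is the leading term of the corresponding group commutator of the $x_i$. Equality follows by descending induction on the degree. \epf

By the Lazard correspondence \cite{Lazard}, the bijection $e:\fm\to\gamma_2(\Gamma)$ takes ideals to normal subgroups and conversely. It takes the cosets of an ideal to the cosets of the corresponding subgroup.

\section{On automorphisms of the truncated free algebra}\label{s3}

We call an automorphism $\psi$ of $T$ a {\it Lie automorphism} if $\psi(v_i)\in v_i+\fg_{\geq2}$ for all $i$. Such an automorphism fixes each $v_i^p$, stabilises $\fg$ and $\fm$, and satisfies $\psi(\fs^\sharp)=\psi(\fs)^\sharp$. A composite of Lie automorphisms is a Lie automorphism. The aim of this section is to replace certain automorphisms of $T_k$ by Lie automorphisms of $T$.

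Let $n\geq1$. Two subspaces $\fr,\fr'$ of $\fg$ are {\it $n$-close} if $\lambda(\fr)=\fr'$ for some linear automorphism $\lambda$ of $\fg$ such that $\lambda-1$ has degree $\geq n$. Subspaces which are $p$-close are equal.

\begin{lemma}\label{close}
Let $\fr,\fr',\fs,\fs'$ be subspaces of $\fg$.
\begin{enumerate}[\rm (i)]
\item Suppose that $\fr_{\geq i}\subseteq\fr'+T_{\geq i+n}$ for all $i$. Then $\dim\fr\leq\dim\fr'$. If equality holds, then $\fr$ and $\fr'$ are $n$-close.
\item Suppose that $\fr,\fr'$ are $n$-close and that $\fs,\fs'$ are $n$-close. Put $X:=\fr\oplus\fs^\sharp$ and $X':=\fr'\oplus\fs'^\sharp$. Then $X_{\geq i}+T_{\geq i+n}=X'_{\geq i}+T_{\geq i+n}$ for all $i$.
\item Let $Y$ be a subspace of $W$, where $W$ is $T_k$ or $\fg$, and put $M_i:=Y_{\geq i}+W_{\geq i+n}$. If an operator $E$ on $W$ of degree $\geq1$ stabilises every $M_i$, then $E^jM_i\subseteq M_{i+1}$ for all $j\geq2$.
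\end{enumerate}
\end{lemma}

\pf (i). Choose a basis of $\fg$ such that $\fr$ and all the $\fg_{\geq i}$ are spanned by subsets of it. If a basis vector $r\in\fr$ lies in $\fg_{\geq i}$ with $i$ maximal, choose $\lambda(r)\in\fr'\cap(r+\fg_{\geq i+n})$. Let $\lambda$ fix the other basis vectors. Then $\lambda-1$ has degree $\geq n$, so $\lambda$ is bijective, and $\lambda(\fr)\subseteq\fr'$.

(ii). Let $\lambda$ and $\mu$ be maps as in the definition, for $\fr$ and $\fs$ respectively. Let $\Lambda$ act on $T$ as $\lambda$ on $\fg$, as $S^j(\mu)$ on $\sigma(S^j(\fg))$ for $j\geq2$, and as the identity on $\F_p\oplus C$. Then $\Lambda-1$ has degree $\geq n$ and $\Lambda(X)=X'$.

(iii). We have $EM_i\subseteq M_i\cap W_{\geq i+1}=Y_{\geq i+1}+W_{\geq i+n}$. Applying $E$ again gives $E^2M_i\subseteq M_{i+1}+W_{\geq i+n+1}=M_{i+1}$, and $M_{i+1}$ is stable under $E$. \epf

\begin{proposition}\label{descent}
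Let $\mathcal{R}$ be a set of pairs of subspaces of $\fg$, and let $(\fs,\fs')\in\mathcal{R}$. Let $\phi$ be a $k$-algebra automorphism of $T_k$ such that $\phi-1$ has degree $\geq1$ and
$$\phi\big((\fr\oplus\fs^\sharp)_k\big)=(\fr'\oplus\fs'^\sharp)_k\qquad\text{for all }(\fr,\fr')\in\mathcal{R}.$$
Then there is a Lie automorphism $\psi$ of $T$ with $\psi(\fr)=\fr'$ for all $(\fr,\fr')\in\mathcal{R}$.
\end{proposition}

\pf Choose an $\F_p$-linear map $\tau:k\to\F_p$ with $\tau(1)=1$, and put
$$\rho:=\tau\otimes\pi:T_k\to\fg.$$
This map is graded, is the identity on $\fg$, satisfies (\ref{equivariant}), and sends $(\fr'\oplus\fs'^\sharp)_k$ onto $\fr'$.

Let $(\fr,\fr')\in\mathcal{R}$ and $r\in\fr_{\geq i}$. Then $\rho\phi(r)\in\fr'$ and $\rho\phi(r)\equiv r \bmod T_{\geq i+1}$. The same argument applies to $\phi^{-1}$. By Lemma \ref{close} (i), $\fr$ and $\fr'$ have the same dimension and are $1$-close.

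Assume that all pairs in $\mathcal{R}$ are $n$-close. We shall construct a Lie automorphism $\psi$ such that $\psi(\fr)$ and $\fr'$ are $(n+1)$-close for all $(\fr,\fr')\in\mathcal{R}$. We may then replace each $\fr$ by $\psi(\fr)$ and $\phi$ by $\phi\psi^{-1}$. The proposition follows by repeating this until $n=p$.

By Lemma \ref{explog}, $D:=\log\phi$ is a derivation of $T_k$ of degree $\geq1$. Let $\delta$ be the derivation of $T$ with $\delta(v_i)=\rho D(v_i)\in\fg_{\geq2}$. For $x,y\in\fg$, formula (\ref{equivariant}) gives
$$\rho D([x,y])=[\rho D(x),y]+[x,\rho D(y)].$$
Hence $\delta$ and $\rho D$ agree on $\ff$. Both vanish on the $v_i^p$, so they agree on $\fg$. By Lemma \ref{explog}, $\psi:=e(\delta)$ is a Lie automorphism. It does not depend on the choice of a pair in $\mathcal{R}$.

Fix $(\fr,\fr')\in\mathcal{R}$ and define $X,X'$ as in Lemma \ref{close} (ii). Put
$$M_i:=(X_{\geq i}+T_{\geq i+n})_k=(X'_{\geq i}+T_{\geq i+n})_k,\qquad N_i:=\fr'_{\geq i}+\fg_{\geq i+n}.$$
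Since $\phi(X_k)=X'_k$, the two descriptions of $M_i$ show that $M_i$ is stable under $\phi$, hence under $D$. We have $N_i\subseteq M_i$ and $\rho(M_i)=N_i$. Therefore $N_i$ is stable under $\delta$.

Let $r\in\fr_{\geq i}$. Then $r\in N_i$, because $\fr$ and $\fr'$ are $n$-close. Lemma \ref{close} (iii), applied to $\phi-1$, gives $r+D(r)\equiv\phi(r) \bmod M_{i+1}$. Thus
$$r+D(r)\in(X'+T_{\geq i+n+1})_k.$$
Applying $\rho$, we obtain $r+\delta(r)\in\fr'+\fg_{\geq i+n+1}$. Lemma \ref{close} (iii), applied to $\delta$, gives $\psi(r)\equiv r+\delta(r) \bmod N_{i+1}$. Hence
$$\psi(\fr)_{\geq i}=\psi(\fr_{\geq i})\subseteq\fr'+T_{\geq i+n+1}.$$
By Lemma \ref{close} (i), $\psi(\fr)$ and $\fr'$ are $(n+1)$-close. \epf

\section{On rational isomorphisms}\label{s4}

This section proves Theorem \ref{rational}. We call $(g_1,\ldots,g_d)$ a {\it basis of $G$ of type $(q_1,\ldots,q_d)$} if the image of $g_i$ in $G/\gamma_2(G)$ has order $q_i>1$, and $G/\gamma_2(G)$ is the direct product of the cyclic groups generated by these images.

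\subsection{The linear data of a $p$-group}\label{data}

Fix such a basis. Let $\alpha:\hT\to\F_pG$ be the continuous surjection with $\alpha(x_i)=g_i$, and let $R$ be the kernel of $P\to G$. Choose $c_i\in\gamma_2(P)$ with $\alpha(c_i)=g_i^{q_i}$. Comparing abelianisations, we see that
\begin{equation}\label{relations}
R\text{ is generated by }R\cap\gamma_2(P)\text{ and the elements }x_i^{q_i}c_i^{-1}.
\end{equation}
By Lemma \ref{free}, $\alpha$ induces a surjection $\beta:\gamma_2(\Gamma)\to\gamma_2(\bar G)$. Its kernel is the image of $R\cap\gamma_2(P)$ in $\Gamma$, because $\alpha(K(P))=K(G)$. By Lemma \ref{derived}, this kernel is $e(\fr_0)$ for an ideal $\fr_0$ of $\fm$, and the image of $c_i$ in $T$ is $e(z_i)$ for some $z_i\in\fm$. Put
$$\fs:=\fr_0+\langle z_i,\,v_i^p\mid 1\leq i\leq d\rangle,\qquad \fa:=\fr_0+T_{\geq1}\fs.$$

\begin{lemma}\label{central}
We have $[\fg,\fs]\subseteq\fr_0$. In particular, $\fs$ is an ideal of $\fg$, and $\fa$ is a two-sided ideal of $T$.
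\end{lemma}

\pf The subgroup $e(\fr_0)$ is normal in $\Gamma$. The element $g_i^{q_i}$ is central in $\bar G$, by Lemma \ref{free}. So Lemma \ref{derived} (i) shows that $e(\ad v_j)-1$ maps $\fr_0+\langle z_1,\ldots,z_d\rangle$ into $\fr_0$. The same holds for $\ad v_j=\log e(\ad v_j)$. The $v_j$ generate $\ff$, and the $v_j^p$ are central, so $[\fg,\fs]\subseteq\fr_0$. The other claims follow. \epf

The algebra $T$ does not see the powers $x_i^{q_i}$ with $q_i>p$, so $T/\fa$ is in general not a quotient of $\F_pG$. The following proposition shows that $T$ nevertheless controls the commutator ideal.

\begin{proposition}\label{koszul}
The image of $\fc\cap\ker\alpha$ in $T$ is contained in $\fa$. The same holds after extending scalars to $k$.
\end{proposition}

\pf Let $\fb$ be the set of elements of $\fc$ whose image in $T$ lies in $\fa$. This is a closed two-sided ideal of $\hT$. Put $\Lambda:=\hT/\fb$ and $N:=\fc/\fb$, so that $\Lambda/N=\F_p[[v_1,\ldots,v_d]]$.

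By (\ref{relations}), the closed ideal $\ker\alpha$ is generated by the elements $w-1$, for $w\in R\cap\gamma_2(P)$, and the elements $s_i:=x_i^{q_i}-c_i$. Each such $w-1$ lies in $\fb$, since the image of $w$ in $T$ lies in $e(\fr_0)$. The image of $s_i$ in $T$ lies in $T_{\geq p}+T\fs$. Its product with an element of $T_{\geq1}$, on either side, therefore lies in $\fa$. It follows that $s_i$ is central in $\Lambda$ and that $s_iN=0$. In particular, the image of $\ker\alpha$ in $\Lambda$ is $\sum_is_i\Lambda$, this ideal being compact and hence closed.

Suppose that $\sum_is_ia_i\in N$, where $a_i\in\Lambda$. The image of $s_i$ in $\Lambda/N$ is a unit multiple of $v_i^{q_i}$, so these images form a regular sequence. By exactness of the Koszul complex,
$$a_i=\sum_js_jb_{ij}+n_i$$
for an alternating matrix $(b_{ij})$ over $\Lambda$ and some $n_i\in N$. Then $\sum_is_ia_i=\sum_is_in_i=0$. Hence $\fc\cap\ker\alpha\subseteq\fb$.

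Both $\alpha$ and the map $\hT\to T$ factor through a finite-dimensional quotient $\hT/\hT_{\geq m}$. So the statement is preserved by extension of scalars. \epf

\subsection{Powers of units}

Let $(h_1,\ldots,h_d)$ be a basis of $H$ of type $(q_1,\ldots,q_d)$. The objects of \S\ref{data} attached to it will carry a prime. The largest commutative quotient of $kH$ is
$$k[H/\gamma_2(H)]=k[y_1,\ldots,y_d]/(y_1^{q_1},\ldots,y_d^{q_d}),\qquad y_j:=h_j-1.$$
Let $q$ be a power of $p$. In this quotient, two distinct monomials have distinct $q$-th powers unless both powers vanish. Therefore:
\begin{equation}\label{monomials}
a^q=0\text{ if and only if }m^q=0\text{ for every monomial }m\text{ occurring in }a.
\end{equation}

\begin{lemma}\label{powers}
Let $u\in h_i+J^2\subseteq kH$, and suppose that $u^{q_i}$ has image $1$ in $k[H/\gamma_2(H)]$. Then
$$u^{q_i}-h_i^{q_i}\in\alpha'\big((\fc_k)_{\geq p+1}\big)+\sum_{q_j>q_i}k\,(h_j^{q_j}-1).$$
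\end{lemma}

\pf Put $q:=q_i$ and $\fe:=(\fc_k)_{\geq p+1}$. We also write $y_j$ for $x_j-1\in\hT$. We have
$$u=\alpha'\Big(1+y_i+b+\sum_m\lambda_mm\Big),$$
where $b\in\fc_k$, $\lambda_m\in k^\times$, and $m$ runs over some monomials $y_1^{a_1}\cdots y_d^{a_d}$ of degree at least $2$ with $a_j<q_j$ for all $j$. Take the $q$-th power of the bracket and subtract $1+y_i^q+\sum_m\lambda_m^qm^q$. The result vanishes modulo $\fc_k$ and has no terms of degree at most $p$, so it lies in $\fe$. Thus
$$u^q-h_i^q\equiv\sum_m\lambda_m^q\,\alpha'(m^q)\mod\alpha'(\fe).$$

By (\ref{monomials}), for each $m$ in the sum there is a $j$ with $qa_j\geq q_j$. Reordering the factors gives $m^q\equiv y_j^{q_j}m_1 \bmod \fe$, where $m_1$ is a monomial whose degree is divisible by $p$. Now $\alpha'(y_j^{q_j})=h_j^{q_j}-1$ lies in $\alpha'(\fc)$. If $m_1\neq1$, it follows that $\alpha'(m^q)\in\alpha'(\fe)$. If $m_1=1$, then $m=y_j^{q_j/q}$, and $q_j>q$ because $m$ has degree at least $2$. \epf

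\begin{lemma}\label{bases}
Let $\varphi:kG\to kH$ be a rational isomorphism, and let $(g_i)$ be a basis of $G$. Then $H$ has a basis $(h_i)$ of the same type with $\varphi(g_i)\equiv h_i \bmod J^2$.
\end{lemma}

\pf Let $V_q$ be the image in $J/J^2$ of the set of those $a\in J\subseteq kH$ whose $q$-th power vanishes in $k[H/\gamma_2(H)]$. By (\ref{monomials}), applied to any basis of $H$, the space $V_q$ is obtained by extension of scalars from the image in $H/\Phi(H)$ of $\{h\in H\mid h^q\in\gamma_2(H)\}$.

The class of $\varphi(g_i)-1$ lies in $V_{q_i}$, and it lies in $H/\Phi(H)$ because $\varphi$ is rational. So we can choose $h_i$ with $\varphi(g_i)\equiv h_i \bmod J^2$ and $h_i^{q_i}\in\gamma_2(H)$. The $h_i$ generate $H$. Moreover $|H/\gamma_2(H)|=|G/\gamma_2(G)|=q_1\cdots q_d$, this being the dimension of the largest commutative quotient of the group algebra. Hence $(h_i)$ is a basis of type $(q_i)$. \epf

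\subsection{Proof of Theorem \ref{rational}}

Let $\varphi:kG\to kH$ be rational, and choose bases as in Lemma \ref{bases}. There is a continuous $k$-algebra endomorphism $\phi$ of $\hT_k$ such that
$$\alpha'\phi=\varphi\alpha,\qquad\phi(v_i)\in v_i+(\hT_k)_{\geq2}.$$
It stabilises $\fc_k$. It induces an automorphism of $T_k$, again denoted by $\phi$, such that $\phi-1$ has degree $\geq1$. In particular, $\phi(v_i^p)=v_i^p$ in $T_k$.

Let $r\in\fr_0$. Then $e(r)$ is the image of some $w\in R\cap\gamma_2(P)$, and $\phi(w-1)$ lies in $\fc_k\cap\ker\alpha'$. Proposition \ref{koszul} gives $\phi(e(r))\in1+\fa'_k$. Taking logarithms, we get
\begin{equation}\label{first}
\phi(\fr_0)\subseteq\fa'_k.
\end{equation}

Next we apply Lemma \ref{powers} to $u=\varphi(g_i)$. It provides $\lambda_{ij}\in k$ such that
$$\phi(c_i)-c_i'-\sum_{q_j>q_i}\lambda_{ij}(c_j'-1)\in(\fc_k\cap\ker\alpha')+(\fc_k)_{\geq p+1}.$$
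In $T$ we have $c_j'-1\equiv z_j' \bmod \fa'$. By Proposition \ref{koszul}, the element $a:=\phi(e(z_i))-1$ of $T_k$ is therefore congruent to $z_i'+\sum\lambda_{ij}z_j'$ modulo $\fa'_k$. In particular $a\in(T\fs')_k$, so $a^2\in\fa'_k$. Since $\phi(z_i)=\log(1+a)$, we obtain
\begin{equation}\label{second}
\phi(z_i)\equiv z_i'+\sum_{q_j>q_i}\lambda_{ij}z_j'\mod\fa'_k.
\end{equation}

For $1\leq i\leq d$ put
$$\fr_i:=\fr_0+\langle z_j\mid q_j>q_i\rangle+\langle z_i-v_i^p\rangle,$$
and define $\fr_i'$ in the same way. Here $v_i^p$ only serves to mark the vector $z_i$. Let $\mathcal{R}$ consist of $(\fs,\fs')$ and the pairs $(\fr_i,\fr_i')$ with $0\leq i\leq d$. For $(\fr,\fr')\in\mathcal{R}$, Lemmas \ref{sharp} and \ref{central} give
$$\fr\oplus\fs^\sharp=\fr+T_{\geq1}\fs,\qquad \fr'\oplus\fs'^\sharp=\fr'+T_{\geq1}\fs'.$$
By (\ref{first}) and (\ref{second}), $\phi$ maps $\fr$ into $(\fr'+T_{\geq1}\fs')_k$. Taking $\fr=\fs$, we see that it also maps $T_{\geq1}\fs$ into $(T_{\geq1}\fs')_k$. Hence
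$$\phi\big((\fr\oplus\fs^\sharp)_k\big)\subseteq(\fr'\oplus\fs'^\sharp)_k.$$
The same argument for $\varphi^{-1}$, with the same two bases, shows that the two sides have equal dimension. So they are equal.

Proposition \ref{descent} now gives a Lie automorphism $\psi$ of $T$ with $\psi(\fr_i)=\fr_i'$ for $0\leq i\leq d$. Altering the $\psi(v_i)$ by elements of degree $p$ does not change $\psi$ on $T_{\geq2}$. We may therefore assume that $\psi(v_i)\in v_i+\fm$. We have $\psi(z_i)\in\fm$ and $\psi(z_i)-v_i^p\in\fr_i'$. Comparing the coefficients of $v_i^p$, we find integers $m_{ij}$ with
\begin{equation}\label{third}
\psi(z_i)\equiv z_i'+\sum_{q_j>q_i}m_{ij}z_j'\mod\fr_0'.
\end{equation}

By Lemma \ref{derived}, there are $w_i\in\gamma_2(P)$ such that $\psi(x_i)=w_ix_i$ in $T$. Define a continuous homomorphism $\theta:P\to\bar H$ by
$$\theta(x_i):=\alpha'(w_ix_i)\prod_{q_j>q_i}h_j^{m_{ij}q_j/q_i}\mod K(H).$$
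It is surjective, since $\theta(x_i)\equiv h_i$ modulo the Frattini subgroup. The product on the right is central in $\bar H$, by Lemma \ref{free}, so it does not affect the restriction of $\theta$ to $\gamma_2(P)$. That restriction is therefore the composite
$$\gamma_2(P)\longrightarrow\gamma_2(\Gamma)\xrightarrow{\ \psi\ }\gamma_2(\Gamma)\xrightarrow{\ \beta'\ }\gamma_2(\bar H).$$
Since $\psi(\fr_0)=\fr_0'$, the map $\theta$ is trivial on $R\cap\gamma_2(P)$. The $z_j'$ are central modulo $\fr_0'$, so (\ref{third}) and Lemma \ref{free} give
$$\theta(c_i)=h_i^{q_i}\prod_{q_j>q_i}h_j^{m_{ij}q_j}=\theta(x_i)^{q_i}\qquad\text{in }\bar H.$$
By (\ref{relations}), $\theta$ factors through $G$. It thus induces a surjection $\bar G\to\bar H$. By symmetry there is also a surjection $\bar H\to\bar G$, and hence $\bar G\cong\bar H$. \epf

\section{Proof of Theorem \ref{main}}\label{s5}

Theorem \ref{rational} settles the case $k=\F_p$. To finish the proof we must find a rational isomorphism when $G$ has exponent $p$. The first two lemmas are stated in greater generality, for use in Section \ref{s6}.

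Put $B(G):=k[G/\Phi(G)]$, and let $\varepsilon$ denote the augmentation. The kernel of $kG\to B(G)$ is generated by the commutators and the $p$-th powers of elements of $J$. It is therefore respected by algebra isomorphisms and stable under all derivations. Let $\fd(G)$ be the space of derivations of $B(G)$ induced by $k$-linear derivations of $kG$. For $\lambda\in\Hom(G,k)$, the formula $\partial_\lambda(g):=\lambda(g)g$ defines a derivation of $kG$. We denote the induced derivation of $B(G)$ by the same symbol, and put
$$\ft(G):=\{\partial_\lambda\mid\lambda\in\Hom(G,k)\}\subseteq\fd(G).$$

\begin{lemma}\label{eigen}
An algebra isomorphism $B(G)\to B(H)$ which carries $\ft(G)$ to $\ft(H)$ maps $G/\Phi(G)$ onto $H/\Phi(H)$.
\end{lemma}

\pf The space $\ft(G)$ is spanned by the $\partial_\lambda$ with $\lambda\in\Hom(G,\F_p)$. These operators are diagonal in the basis $G/\Phi(G)$, and their eigenvalues $\lambda(g)\in\F_p$ distinguish the basis elements. So $G/\Phi(G)$ is the set of common eigenvectors of $\ft(G)$ with augmentation $1$. The augmentation is preserved because the algebras are local. \epf

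Let $G$ act on $kG$ by conjugation. A linear map $D:kG\to kG$ is a derivation if and only if $\eta(x):=D(x)x^{-1}$ defines a $1$-cocycle $G\to kG$. Write $\eta=\sum_C\eta_C$, where $C$ runs over the conjugacy classes of $G$ and $\eta_C$ is a cocycle with values in $kC$. Then $\lambda_C:=\varepsilon\circ\eta_C$ lies in $\Hom(G,k)$. All elements of $C$ have the same image $g_C$ in $G/\Phi(G)$, and $D$ induces on $B(G)$ the derivation
\begin{equation}\label{classes}
\sum_Cg_C\,\partial_{\lambda_C}.
\end{equation}

\begin{lemma}\label{vanish}
Suppose that $G^p\leq Z(G)$, and let $C$ be a non-central conjugacy class. If $G$ has exponent $p$, or if $|C|>p$, then $\lambda_C=0$.
\end{lemma}

\pf Let $M$ be a maximal subgroup of $G$ containing the centraliser of an element of $C$. Being normal, $M$ contains the centralisers of all elements of $C$. Let $x\in G\setminus M$. Then $x$ has no fixed point on $C$, while $x^p$ acts trivially. So all orbits of $x$ on $C$ have length $p$.

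Since $x^p$ is central, the cocycle identity shows that $\eta_C(x^p)$ is fixed by $G$. Thus $\eta_C(x^p)=a\sum_{g\in C}g$ for some $a\in k$. On the other hand,
$$\eta_C(x^p)=\sum_{j=0}^{p-1}x^j\eta_C(x)x^{-j}.$$
Hence the coefficients of $\eta_C(x)$ add up to $a$ on each orbit of $x$, and so $\lambda_C(x)=(|C|/p)\,a$. This vanishes if $|C|>p$. If $x^p=1$, then $a=0$ and it vanishes again. Finally, $G\setminus M$ generates $G$. \epf

\begin{proposition}\label{exponent}
If $G$ has exponent $p$ and $kG\cong kH$, then there is a rational isomorphism $kG\to kH$.
\end{proposition}

\pf Let $\varphi:kG\to kH$ be an isomorphism. We first recall why $H$ has exponent $p$; this is a special case of a result of K\"ulshammer \cite{Kuelshammer}. Modulo the linear span $[kG,kG]$ of the commutators, we have $(\sum a_gg)^p\equiv\sum a_g^pg^p$. So the $p$-th power of every element of $J$ lies in $[kG,kG]$. Consequently $h^p-1\in[kH,kH]$ for all $h\in H$. The coefficient of $1$ vanishes on $[kH,kH]$, so $h^p=1$.

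A central element of order $p$ outside the Frattini subgroup generates a direct factor. We can therefore write $G=G_0\times E$ and $H=H_0\times E'$, where $E$ and $E'$ are elementary abelian, $Z(G_0)\leq\Phi(G_0)$ and $Z(H_0)\leq\Phi(H_0)$. Non-central class sums vanish in $B(G)$, so the image of the centre of $kG$ in $B(G)$ is $kE$. Let $I$ be the ideal of $B(G)$ generated by the radical of $kE$, and define $I'\subseteq B(H)$ likewise. Then $\varphi$ carries $I$ to $I'$, and it induces an isomorphism
$$B(G_0)=B(G)/I\longrightarrow B(H)/I'=B(H_0).$$

By (\ref{classes}) and Lemma \ref{vanish}, every element of $\fd(G)$ has the form $\sum_{z\in E}z\,\partial_{\lambda_z}$. If it stabilises $I$, then it induces on $B(G_0)$ the derivation $\partial_\lambda$, where $\lambda$ is the restriction of $\sum_z\lambda_z$ to $G_0$. Every element of $\ft(G_0)$ arises in this way. Thus $\ft(G_0)$ is the set of derivations of $B(G)/I$ induced by the elements of $\fd(G)$ which stabilise $I$. The same description holds for $H$. By Lemma \ref{eigen}, $\varphi$ maps $G_0/\Phi(G_0)$ onto $H_0/\Phi(H_0)$.

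So on $J/J^2$ the map $\varphi$ sends $k\otimes E$ onto $k\otimes E'$, and the map which it induces on the quotients is defined over $\F_p$. We correct $\varphi$ by two kinds of automorphisms of $kH=kH_0\otimes kE'$.

First, $kE'\cong k[t_1,\ldots,t_s]/(t_1^p,\ldots,t_s^p)$ admits every invertible linear substitution of the $t_i$. Second, let $\lambda\in\Hom(H_0,\F_p)$, and let $u\in kE'$ have augmentation $1$. Then $u$ is central and $u^p=1$. Hence $h\mapsto hu^{\lambda(h)}$, for $h\in H_0$, extends to an automorphism fixing $kE'$. Modulo $J^2$ it sends $h-1$ to $(h-1)+\lambda(h)(u-1)$.

Together these induce every automorphism of $J/J^2$ which stabilises $k\otimes E'$ and is the identity on the quotient. Composing $\varphi$ with a suitable one, we obtain a rational isomorphism. \epf

\noindent{\it Proof of Theorem \ref{main}.} A rational isomorphism $kG\to kH$ exists: this is automatic if $k=\F_p$, and it is Proposition \ref{exponent} if $G$ has exponent $p$. Now apply Theorem \ref{rational}. \epf

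\section{On general $p$-groups over an arbitrary field}\label{s6}

The two alternative hypotheses of Theorem \ref{main} were used only to obtain a rational isomorphism. This suggests the following question.

\begin{question}\label{Q}
Does $kG\cong kH$ imply $\bar G\cong\bar H$ for every field $k$ of characteristic $p$ and all finite $p$-groups $G$ and $H$?
\end{question}

We can answer it when no generator of $G$ has a small conjugacy class. Note that the first hypothesis below holds whenever $K(G)=1$, by Lemma \ref{free}.

\begin{theorem}\label{sufficient}
Suppose that $G^p\leq Z(G)$ and that every element of $G\setminus\Phi(G)$ has more than $p$ conjugates. Then every isomorphism $kG\to kH$ is rational. Hence $kG\cong kH$ implies $\bar G\cong\bar H$, and it implies $G\cong H$ if $K(G)=1$.
\end{theorem}

\pf In (\ref{classes}), the classes outside $\Phi(G)$ contribute nothing, by Lemma \ref{vanish}. The classes inside $\Phi(G)$ have $g_C=1$. So $\fd(G)=\ft(G)$, and this space has dimension $\dim J/J^2$.

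An isomorphism $kG\to kH$ carries $\fd(G)$ to $\fd(H)$. The latter contains $\ft(H)$, which also has dimension $\dim J/J^2$. Therefore $\ft(G)$ is carried to $\ft(H)$. The kernel of $kH\to B(H)$ lies in $J^2$, so Lemma \ref{eigen} shows that the isomorphism is rational. The remaining claims follow from Theorem \ref{rational}. \epf

Our final example shows that the first conclusion of Theorem \ref{sufficient} fails without the condition on conjugacy classes. It leaves Question \ref{Q} open.

\begin{example}\label{example}
{\rm Let $G$ be the group of order $p^4$ generated by $x$, $y$ and a central element $z$, subject to
$$x^p=y^{p^2}=z^p=1,\qquad xy=zyx.$$
Then $K(G)=1$, but $x\notin\Phi(G)$ has exactly $p$ conjugates. Suppose that $k\neq\F_p$, and choose $t\in k\setminus\F_p$. Put
$$\tilde y:=y\big(1+t(x-1)\big).$$
We have $x\tilde y=z\tilde yx$. The subgroup $A$ generated by $x$ and $z$ is normal and elementary abelian, so $\tilde y^{\,p}=y^pw$ for some $w\in kA$ of augmentation $1$. Since $y^p$ is central and $w^p=1$, we get $\tilde y^{\,p^2}=1$. Hence there is an endomorphism of $kG$ which fixes $x$ and $z$ and sends $y$ to $\tilde y$. Modulo $J^2$ it sends $y-1$ to $(y-1)+t(x-1)$. It is therefore an automorphism, and it is not rational.}
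\end{example}

\end{document}
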